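\documentclass[10pt]{article}
\usepackage{amsmath,latexsym,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\proof}{\noindent{\sc Proof : }}
\newcommand{\rmks}{\noindent{\sc Remarks: }}
\newcommand{\qed}{\ {\sc Q.e.d.}\medskip}
\newcommand{\bd}{\partial\Gamma}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\begin{document}
\title{Cross Ratios, Hyperconvex Curves and Hitchin Representations: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Labourie's correspondence between Hitchin representations of a closed surface group in $PSL(n,\R)$ and cross ratios of rank $n$ on its boundary. The original argument rests on the theorems of Labourie and Guichard on hyperconvex curves. We prove what is needed of these too, from the three-term Pl\"ucker relation and the action of the group on the circle. The only substantial result we quote is Hitchin's list of the components of the character variety.
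\end{abstract}

\section{Introduction}

Throughout, $\Gamma$ is the fundamental group of a closed orientable surface of genus at least $2$, and $\bd$ is its circle at infinity. We fix $n\geq2$ and write $E=\R^n$.

Following \cite[Section 3]{L}, a {\em cross ratio} is a $\Gamma$-invariant, locally H\"older, real function $b$ on $\{(x,y,z,t)\in(\bd)^4 : x\neq t,\ y\neq z\}$ such that, whenever the terms are defined,
\begin{eqnarray}
b(x,y,z,t)&=&b(z,t,x,y),\nonumber\\
b(x,y,z,t)&=&0\ \Longleftrightarrow\ x=y\hbox{ or }z=t,\nonumber\\
b(x,y,z,t)&=&b(x,y,z,w)\,b(x,w,z,t),\label{coc1}\\
b(x,y,z,t)&=&b(x,y,w,t)\,b(w,y,z,t).\label{coc2}
\end{eqnarray}
A nontrivial $\gamma\in\Gamma$ has an attracting fixed point $\gamma^+$ and a repelling one $\gamma^-$. Its {\em period} is $l_b(\gamma)=\log|b(\gamma^-,\gamma y,\gamma^+,y)|$, for any $y\neq\gamma^\pm$.

A representation of $\Gamma$ in $PSL(n,\R)$ is {\em $n$-Fuchsian} if it is a discrete, faithful, cocompact representation in $PSL(2,\R)$ followed by an irreducible representation $PSL(2,\R)\to PSL(n,\R)$. The {\em $n$-Hitchin} representations are the continuous deformations of these.

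\subsubsection*{The correspondence}

Let $e_0\neq u_0$ be points of $\bd$. For distinct points $e_1,\dots,e_p$ other than $u_0$, and distinct points $u_1,\dots,u_p$ other than $e_0$, put
$$
\chi^p_b(e,u)=\det_{1\leq i,j\leq p}\big(b(e_i,u_j,e_0,u_0)\big).
$$
We say $b$ has {\em rank $n$} if $\chi_b^n$ vanishes nowhere and $\chi_b^{n+1}$ vanishes everywhere. Our aim is to prove the main result of \cite{L}.

\begin{theorem}\label{main}{\sc [Labourie]}
There is a bijection $\rho\mapsto b_\rho$ from the $n$-Hitchin representations, up to conjugation in $PGL(n,\R)$, to the cross ratios of rank $n$. For every nontrivial $\gamma\in\Gamma$,
$$
l_{b_\rho}(\gamma)=\log\left|\frac{\lambda_{max}(\rho(\gamma))}{\lambda_{min}(\rho(\gamma))}\right|,
$$
where $\lambda_{max}$ and $\lambda_{min}$ are the eigenvalues of largest and smallest modulus.
\end{theorem}

\rmks
\begin{enumerate}
\item The condition $e_0\neq u_0$ is implicit in \cite{L}: without it the matrix is zero.
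\item In \cite{L}, $b$ is called {\em strict} if it equals $1$ only when $x=z$ or $y=t$. We show in Proposition \ref{strict} that strictness is automatic in even rank. In odd rank it holds for unlinked pairs but necessarily fails for linked ones, so it cannot be included in the definition.
\end{enumerate}

\subsubsection*{The role of hyperconvex curves}

A continuous map $\xi:\bd\to\PP(E)$ is {\em hyperconvex} if the images of any $n$ distinct points span $E$. A representation $\rho:\Gamma\to PGL(E)$ is {\em hyperconvex} if it has an equivariant hyperconvex curve. The proof in \cite{L} reduces Theorem \ref{main}, by linear algebra, to the following result and to regularity properties of $\xi$.

\begin{theorem}\label{LG}{\sc [Labourie, Guichard]}
A representation of $\Gamma$ in $PGL(n,\R)$ is $n$-Hitchin if and only if it is hyperconvex.
\end{theorem}

This is where the difficulty lies. The direct implication and the regularity are proved in \cite{L0}, using Anosov structures and an irreducibility lemma drawn from Higgs bundles. The converse is proved in \cite{Gu}. These two articles total about a hundred pages. Another route goes through total positivity \cite{FG,CZZ}; on that route, the general proof that the representations in question form an open and closed set combines \cite{GLW} with the Collar Lemma of \cite{BGLPW}.

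We use none of these results. We observe instead that a single inequality between determinants survives in Hausdorff limits of hyperconvex curves, and that it forces any invariant limit which spans $E$ to be a hyperconvex Frenet curve (Theorem \ref{rigid}). This one statement gives the regularity of equivariant curves. It also shows that hyperconvexity is a closed condition, because spanning can be arranged by choosing a basis of maximal volume on the curve. Openness follows by expanding small subsets of the circle.

Apart from elementary facts on Fuchsian groups, we quote only the following theorem \cite[Theorem B and its proof]{H}. It is used once, to show that hyperconvex representations are Hitchin.

\begin{theorem}\label{hitchin}{\sc [Hitchin]}
Let $n\geq3$. Every connected component of the space of conjugacy classes of completely reducible representations of $\Gamma$ in $PSL(n,\R)$ contains either an $n$-Fuchsian representation or a representation with relatively compact image.
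\end{theorem}

Several ingredients have a history. The plan of proving openness and closedness, and then appealing to Hitchin's theorem, comes from \cite{L0,Gu}. Lemma \ref{ineq} is a discrete form of the positivity of cross ratios on Grassmannians, due to Martone and Zhang \cite{MZ}. The expansion argument is modelled on Sullivan's \cite{Su}; openness of hyperconvexity conditions is treated in \cite{L0,PSW}. Bases of maximal volume are Auerbach's, and they play here the part played for $n=3$ by Benz\'ecri's compactness theorem \cite{Be}. Lemma \ref{rolle} is a version of the classical duality of convex curves. Finally, Paragraphs \ref{direct} and \ref{converse} are a rearrangement of the linear algebra of \cite{L}.

\subsubsection*{Structure of the article}
\begin{itemize}
\item[\bf\ref{prelim}.] {\em The circle and the basic inequality.} We fix notation and prove the inequality.
\item[\bf\ref{limits}.] {\em Limits of hyperconvex curves.} We prove Theorem \ref{rigid}.
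\item[\bf\ref{deform}.] {\em Deformations of hyperconvex representations.} We prove closedness, openness and Theorem \ref{LG}.
\item[\bf\ref{cross}.] {\em Cross ratios of rank $n$.} We prove Theorem \ref{main}.
\end{itemize}

\section{The circle and the basic inequality}\label{prelim}

\subsection{The action on the circle}

We choose a hyperbolic metric on the surface, so that $\Gamma\subset PSL(2,\R)$ and $\bd=\PP(\R^2)$. An {\em arc} is a closed interval of $\bd$ which is neither a point nor the whole circle.

We write $\gamma_m\leadsto(x,y)$ if $\gamma_m$ converges projectively to a rank one matrix with image $x$ and kernel $y$. In that case $\gamma_m\to x$ uniformly on arcs missing $y$, and $\gamma_m^{-1}\leadsto(y,x)$. For instance $\gamma^m\leadsto(\gamma^+,\gamma^-)$. We use three standard facts.
\begin{itemize}
\item[(a)] The pairs $(\gamma^+,\gamma^-)$ are dense in $\bd\times\bd$. In particular $\Gamma$ can move any finite set into any arc.
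\item[(b)] In the $\Gamma$-orbit of a pair $(\gamma^+,\gamma^-)$, only finitely many pairs have diameter greater than a given positive number.
\item[(c)] For each $x$, there are a sequence $\gamma_m\leadsto(x,y)$ and an arc $I$ missing $y$ such that $x$ is interior to every $\gamma_mI$.
\end{itemize}
Fact (b) says that the lifts of a closed geodesic are locally finite. For (c), take orbit points at bounded distance from a geodesic ray ending at $x$.

\subsection{The inequality}

Let $\xi$ be a hyperconvex curve. We choose a nonzero vector in each line $\xi(x)$ and write $[x_1\dots x_n]$ for the determinant of the corresponding vectors. Suppose we remove a point of $\bd$, identify the rest with $\R$, and choose the vectors continuously there. Since the set of increasing $n$-tuples is connected, there is a constant $\epsilon=\pm1$ such that
\begin{equation}\label{sign}
[x_1\dots x_n]\ \hbox{ has the sign of }\ \epsilon\prod_{i<k}(x_k-x_i).
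\end{equation}

\begin{lemma}\label{ineq}
Let $A,A',B,B'$ be disjoint arcs in this cyclic order, for either orientation. Let $T\subset A$ and $T'\subset A'$ have $j$ points each, and let $U\subset B$ and $U'\subset B'$ have $n-j$ points each, where $0<j<n$. Then
$$
\frac{[TU]\,[T'U']}{[TU']\,[T'U]}>1.
$$
\end{lemma}

\proof The quotient does not depend on the chosen vectors, and it is a multiplicative cocycle in $(T,T')$ and in $(U,U')$. Passing from $T$ to $T'$ and from $U$ to $U'$ one point at a time, we write it as a product of factors
$$
\frac{[Ztu]\,[Zt'u']}{[Ztu']\,[Zt'u]},
$$
where $t\in A$, $t'\in A'$, $u\in B$, $u'\in B'$, and $Z$ consists of $n-2$ other points. Cut the circle so that $t<t'<u<u'$. The Pl\"ucker relation reads
$$
[Ztu]\,[Zt'u']=[Ztt']\,[Zuu']+[Ztu']\,[Zt'u].
$$
By (\ref{sign}), all three products have the sign of $\prod_{z\in Z}(t-z)(t'-z)(u-z)(u'-z)$. Hence each factor exceeds $1$.\qed

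\section{Limits of hyperconvex curves}\label{limits}

\begin{definition}
A {\em weak curve} for $\rho:\Gamma\to PGL(E)$ is a compact subset $X$ of $\bd\times\PP(E)$ which is a Hausdorff limit of graphs of hyperconvex curves, is invariant under every $(\gamma,\rho(\gamma))$, and whose projection to $\PP(E)$ spans $E$.
\end{definition}

The graph of an equivariant hyperconvex curve is an example.

We identify $\Lambda^nE$ with $\R$, and a $j$-plane with its Pl\"ucker point in $\PP(\Lambda^jE)$. Where no confusion can arise, we use the same letter for a nonzero vector and its line. A {\em divisor} of degree $j$ is a point of $(\bd)^j$ modulo permutations, written $\sum m_ix_i$ with the $x_i$ distinct.

\begin{theorem}\label{rigid}
Every weak curve for $\rho$ is the graph of a hyperconvex curve $\xi$. Moreover, there is a continuous equivariant flag $0=\xi^0\subset\xi^1\subset\dots\subset\xi^n=E$, with $\xi^1=\xi$ and $\dim\xi^j=j$, which has the following properties.
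\begin{enumerate}
\item For every divisor $D=\sum m_ix_i$ of degree at most $n$, the sum $\Phi(D)=\sum\xi^{m_i}(x_i)$ is direct and depends continuously on $D$.
\item If $\gamma_m\leadsto(x,y)$ and $0<j<n$, then $\Lambda^j\rho(\gamma_m)$ converges projectively to the map $\alpha\mapsto(\alpha\wedge\xi^{n-j}(y))\,\xi^j(x)$.
\item The curve $\xi^*=\xi^{n-1}$ is hyperconvex in $\PP(E^*)$.
\item The representation $\rho$ is irreducible.
\end{enumerate}
\end{theorem}

We record a consequence for later use. Let $\gamma\neq1$. By (1), $E$ is the $\rho(\gamma)$-invariant direct sum of $\xi(\gamma^+)$ and $\xi^*(\gamma^-)$. By (2) applied to $\gamma^m$,
\begin{equation}\label{prox}
\xi(\gamma^+)\hbox{ is the eigenline of a simple, strictly dominant eigenvalue of }\rho(\gamma).
\end{equation}
Thus $\xi^*(\gamma^-)$ is the only invariant complement of $\xi(\gamma^+)$. By (a), $\xi$ is determined by $\rho$; we call it the {\em limit curve}.

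\subsection{Transversality}

We fix a weak curve $X$. For an arc $I$ and $0<j<n$, let $W_j(I)\subset\PP(\Lambda^jE)$ be the closure of the set of nonzero products $v_1\wedge\dots\wedge v_j$ with $(x_i,v_i)\in X$ and $x_i\in I$. Then $W_j(\gamma I)=\rho(\gamma)W_j(I)$.

Some $n$ points of $X$ span $E$, and by (a) they can be moved above $I$. Therefore {\em $W_j(I)$ spans $\Lambda^jE$, for every arc $I$.}

Let $A,A',B,B'$ be as in Lemma \ref{ineq}. For $\alpha\in W_j(A)$, $\alpha'\in W_j(A')$, $\beta\in W_{n-j}(B)$ and $\beta'\in W_{n-j}(B')$, we have
\begin{equation}\label{star}
q^2\leq pq,\quad\hbox{where}\quad p=(\alpha\wedge\beta)(\alpha'\wedge\beta'),\quad q=(\alpha\wedge\beta')(\alpha'\wedge\beta).
\end{equation}
Indeed this condition is closed and homogeneous, and Lemma \ref{ineq} gives it for the curves approximating $X$, on slightly larger arcs.

\begin{lemma}\label{trans}
If $A$ and $B$ are disjoint arcs, $\alpha\in W_j(A)$ and $\beta\in W_{n-j}(B)$, then $\alpha\wedge\beta\neq0$.
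\end{lemma}

\proof Take an arc $A'$ in one of the gaps between $A$ and $B$, and an arc $B'$ in the other. By spanning, we can choose $\alpha'\in W_j(A')$ and $\beta'\in W_{n-j}(B')$ so that $q\neq0$. Then $p\neq0$ by (\ref{star}).\qed

\subsection{Limits of group elements}

\begin{lemma}\label{rankone}
Suppose that $\gamma_m\leadsto(x,y)$, and that matrices $P_m$ representing $\Lambda^j\rho(\gamma_m)$ converge to $P\neq0$. Then $P\alpha=(\alpha\wedge\beta_0)\,\alpha_0$, where $\alpha_0\in W_j(J)$ for every arc $J$ with $x$ in its interior, and $\beta_0\in W_{n-j}(J)$ for every arc $J$ with $y$ in its interior.
\end{lemma}

\proof We may assume that $\gamma_m^{-1}x$ converges. Choose an arc $I$ missing both its limit and $y$. The arcs $\gamma_mI$ shrink to $x$ and eventually miss $x$. After extraction, they all lie on the same side of $x$. We can then fix arcs $B,B'$ missing $x$ so that, for $m$ large and $m'$ much larger than $m$, the arcs $\gamma_mI,\gamma_{m'}I,B,B'$ are disjoint and in cyclic order.

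Let $\alpha,\alpha'\in W_j(I)$, $\beta\in W_{n-j}(B)$ and $\beta'\in W_{n-j}(B')$. Apply (\ref{star}) to $P_m\alpha,P_{m'}\alpha',\beta,\beta'$, and let first $m'$, then $m$, tend to infinity. We get $q^2\leq pq$, where now
$$
p=(P\alpha\wedge\beta)(P\alpha'\wedge\beta'),\qquad q=(P\alpha\wedge\beta')(P\alpha'\wedge\beta).
$$
Exchanging $\alpha$ and $\alpha'$ gives $p^2\leq pq$. Adding, we find $(p-q)^2\leq0$, so $p=q$. By spanning and multilinearity, $p=q$ for arbitrary $\alpha,\alpha',\beta,\beta'$. Hence $P$ has rank one, and we write $P\alpha=(\alpha\wedge\beta_0)\,\alpha_0$.

Choose $\alpha\in W_j(I)$ with $P\alpha\neq0$. If $x$ is interior to $J$, then $P_m\alpha\in W_j(\gamma_mI)\subset W_j(J)$ for large $m$. Thus $\alpha_0\in W_j(J)$. The adjoint of $P_m$ for the wedge pairing represents $\Lambda^{n-j}\rho(\gamma_m^{-1})$, and the adjoint of $P$ has image $\beta_0$. Since $\gamma_m^{-1}\leadsto(y,x)$, the same argument gives the assertion on $\beta_0$.\qed

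\subsection{Proof of Theorem \ref{rigid}}

\subsubsection{The flag, and Assertions (1) and (2)}

Fix $x$, and take $\gamma_m$ and $I$ as in (c). After extraction, $\Lambda^j\rho(\gamma_m)$ converges projectively to some $P$. By Lemmas \ref{rankone} and \ref{trans}, $P$ has rank one and vanishes nowhere on the compact set $W_j(I)$. So $W_j(\gamma_mI)$ shrinks to a point. Since the $\gamma_mI$ are neighbourhoods of $x$, the sets $W_j(J)$ shrink to a single point $\xi^j(x)$ when $J$ runs through smaller and smaller arcs around $x$.

This defines continuous equivariant maps to the Grassmannians. They are nested, since $\xi^j(x)$ and $\xi^{j+1}(x)$ are limits of nested spans. As a limit of graphs, $X$ meets every fibre $\{x\}\times\PP(E)$, so it is the graph of $\xi^1$. In Lemma \ref{rankone} we must have $\alpha_0=\xi^j(x)$ and $\beta_0=\xi^{n-j}(y)$. This identifies every limit point of $\Lambda^j\rho(\gamma_m)$, and proves (2).

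We prove that $\Phi(D)$ is a direct sum by induction on the number $r$ of distinct points in $D$. Let $r\geq2$. Increasing $m_r$, we may assume that $D$ has degree $n$. Choose disjoint arcs $A$ and $B$, with $x_1,\dots,x_{r-1}$ interior to $A$ and $x_r$ interior to $B$. By induction the product $\xi^{m_1}(x_1)\wedge\dots\wedge\xi^{m_{r-1}}(x_{r-1})$ is nonzero, so it lies in $W_{n-m_r}(A)$. Since $\xi^{m_r}(x_r)\in W_{m_r}(B)$, Lemma \ref{trans} completes the induction. In particular $\xi$ is hyperconvex.

Continuity is clear in degree $n$. In lower degree, a divisor close to $D$ is a sum of divisors $D_i$ of degree $m_i$, each supported in a small arc $J_i$ around $x_i$. Then $\Phi(D_i)\in W_{m_i}(J_i)$ is close to $\xi^{m_i}(x_i)$, and the product of the $\xi^{m_i}(x_i)$ is nonzero. This proves (1).

It follows that $W_j(I)$ is the set of all $\Phi(D)$, for $D$ of degree $j$ supported in $I$. Also, if $Y$ and $Y'$ have disjoint supports and $\deg(D+Y+Y')\leq n$, then
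\begin{equation}\label{lattice}
\begin{array}{rcl}
\Phi(D+Y)+\Phi(D+Y')&=&\Phi(D+Y+Y'),\\
\Phi(D+Y)\cap\Phi(D+Y')&=&\Phi(D).
\end{array}
\end{equation}
The first equality holds because the flags are nested, and the second follows by counting dimensions.

\subsubsection{The dual curve}

Assertion (3) is the case $D=0$ of the next lemma, whose proof imitates that of Rolle's theorem.

\begin{lemma}\label{rolle}
Let $0\leq j<n$ and let $D$ have degree $n-1-j$. If a vector $w$ lies in $\Phi(D+jy)$ for $j+1$ distinct points $y$, then $w\in\Phi(D)$.
\end{lemma}

\proof We use induction on $j$, the case $j=0$ being trivial. Let $j\geq1$, let $a$ be one of the $j+1$ points, and choose $v\in\Phi(D+a)\setminus\Phi(D)$. Let $Y$ be a divisor of degree $j$ on the interval $\bd\setminus\{a\}$. By (\ref{lattice}), there is a unique linear form $f_Y$ with kernel $\Phi(D+Y)$ and $f_Y(v)=1$. The function $F(Y)=f_Y(w)$ is continuous.

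Let $Z$ be a divisor of degree $j-1$ on this interval, and let $y\neq y'$ be two points of the interval. By (\ref{lattice}), the form $f_{Z+y}-f_{Z+y'}$ is nonzero and vanishes on the hyperplane $\Phi(D+Z)+\R v=\Phi(D+a+Z)$. Thus
$$
F(Z+y)=F(Z+y')\ \Longleftrightarrow\ w\in\Phi(D+a+Z).
$$
Suppose that $z\neq a$ and $w\notin\Phi(D+a+(j-1)z)$. Then there is an arc $I$ around $z$ such that $F(Z+y')-F(Z+y)\neq0$ for all $Z$ supported in $I$ and all $y<y'$ in $I$. By connectedness this difference has constant sign. Moving $j$ points one at a time, we see that $y\mapsto F(jy)$ is strictly monotone on $I$.

Hence $w\in\Phi(D+a+(j-1)z)$ at every local extremum $z$ of $y\mapsto F(jy)$. This function has $j$ zeros on the interval, so it has at least $j-1$ local extrema. The same inclusion holds for $z=a$, by hypothesis. This makes $j$ points, and by induction $w\in\Phi(D+a)$. Using two different choices of $a$, we conclude from (\ref{lattice}) that $w\in\Phi(D)$.\qed

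\subsubsection{Irreducibility}

Let $V$ be an invariant subspace containing a vector $w\neq0$. By (3), there is a point $y$ with $w\notin\xi^*(y)$. Inverting a sequence given by (c), we find $\gamma_m\leadsto(x,y)$ for some $x$. By (2), the line of $\rho(\gamma_m)w$ tends to $\xi(x)$, so $V$ contains $\xi(x)$. The orbit of $x$ is infinite and $\xi$ is hyperconvex, so $V=E$. This completes the proof of Theorem \ref{rigid}.\qed

\section{Deformations of hyperconvex representations}\label{deform}

We show that hyperconvex representations form a closed and open subset of ${\rm Hom}(\Gamma,PGL(E))$, and deduce Theorem \ref{LG}.

\subsection{Closedness}

\begin{proposition}\label{closed}
A limit of hyperconvex representations is hyperconvex.
\end{proposition}

\proof Let $\rho_k\to\rho$, and let $\xi_k$ be the limit curve of $\rho_k$. Among the matrices whose columns are unit vectors lying on the curve $\xi_k$, choose $g_k$ with $|\det g_k|$ maximal. By Cramer's rule, for every vector $v$ on that curve, the coordinates of $g_k^{-1}v$ are at most $\|v\|$ in modulus.

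Fix $\gamma$ and represent $\rho_k(\gamma)$ by a matrix $M_k$ with $|\det M_k|=1$. The $M_k$ are bounded, and the columns of $M_kg_k$ lie on the curve $\xi_k$. Hence the matrices $g_k^{-1}M_kg_k$ are bounded too. After extraction, we may therefore assume that
\begin{itemize}
\item $g_k^{-1}\rho_kg_k$ converges to a representation $\rho'$,
\item $g_k$ converges to a matrix $g\neq0$,
\item the graphs of the curves $g_k^{-1}\xi_k$ converge to a compact set $X$.
\end{itemize}
The set $X$ is $\rho'$-invariant. Its projection contains the coordinate axes, since each $g_k^{-1}\xi_k$ passes through them. So $X$ is a weak curve, and $\rho'$ is hyperconvex and irreducible by Theorem \ref{rigid}.

For every $\gamma$ we have $\rho(\gamma)g=g\rho'(\gamma)$ up to a nonzero scalar. The kernel of $g$ is thus $\rho'$-invariant, hence zero. Therefore $\rho=g\rho'g^{-1}$ is hyperconvex.\qed

\subsection{Expansion}

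Let $\rho$ be hyperconvex, with $\xi^j$, $\Phi$ and $W_j$ as in Section \ref{limits}. On every projective space, including $\bd$, we use the distance $d(u,v)=\|u\wedge v\|$, for unit vectors $u,v$. An invertible matrix $g$ satisfies
\begin{equation}\label{lip}
d(gu,gv)\leq\frac{\|\Lambda^2g\|}{\|gu\|\,\|gv\|}\,d(u,v).
\end{equation}

\begin{lemma}\label{expand}
There exist $\delta,r>0$, a neighbourhood $\mathcal U$ of $\rho$, and a finite family of pairs $(s,I)$, with $s\in\Gamma$ and $I$ an arc, such that
\begin{enumerate}
\item every subset of $\bd$ of diameter less than $\delta$ lies in one of the arcs $sI$,
\item $s$ is $\frac12$-Lipschitz on $I$,
\item for $\sigma\in\mathcal U$ and $0<j<n$, the map $\sigma(s)$ is $\frac12$-Lipschitz on the closed $r$-neighbourhood of $W_j(I)$ in $\PP(\Lambda^jE)$.
\end{enumerate}
\end{lemma}

\proof Given $x$, take $\gamma_m$ and $I$ as in (c). By Theorem \ref{rigid}, the projective limit of $\Lambda^j\rho(\gamma_m)$ has rank one and vanishes nowhere on a compact neighbourhood of $W_j(I)$. On this neighbourhood, the factor in (\ref{lip}) tends uniformly to $0$. The same holds for $\gamma_m$ acting on $I$. Let $s=\gamma_m$, with $m$ so large that all these factors are at most $\frac14$. They remain at most $\frac12$ for $\sigma$ close to $\rho$. Finitely many of the resulting arcs $sI$ cover $\bd$ by their interiors, and we take for $\delta$ a Lebesgue number of this cover.\qed

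Any set of diameter less than $\delta$ can be written $sT$, where $T\subset I$ has at least twice its diameter. This yields the following principle.

\medskip
\noindent{\sc Induction on the diameter.} {\em Consider a $\Gamma$-invariant family of tuples of positive diameter in $\bd$. Suppose a property holds for its members of diameter at least $\delta$, and passes from $T$ to $sT$ whenever $(s,I)$ is one of our pairs and $T\subset I$. Then it holds for the whole family.}

\begin{lemma}\label{holder}
Let $\sigma\in\mathcal U$ and let $O\subset\bd$ be invariant. Every $\sigma$-equivariant map $\eta:O\to\PP(\Lambda^jE)$ with $d(\eta,\xi^j)\leq r$ on $O$ is H\"older. In particular, $\xi$ and $\xi^*$ are H\"older.
\end{lemma}

\proof Choose $\theta>0$ so that every $s^{-1}$ is $2^{1/\theta}$-Lipschitz on $\bd$. Consider, for distinct $x,y\in O$, the inequality
$$
d(\eta(x),\eta(y))\leq\big(d(x,y)/\delta\big)^\theta.
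$$
It holds if $d(x,y)\geq\delta$. When $x,y\in I$, applying $s$ divides the left side by at least $2$ and the right side by at most $2$. We conclude by induction on the diameter.\qed

\subsection{Openness}

\begin{proposition}\label{open}
Every representation $\sigma$ close enough to $\rho$ is hyperconvex.
\end{proposition}

\proof Let $0<\varepsilon\leq r$. If $\sigma\in\mathcal U$ is close enough to $\rho$, then every $\sigma(s)$ is uniformly $\varepsilon/2$-close to $\rho(s)$ on every $\PP(\Lambda^jE)$. By Lemma \ref{expand}, we then have
\begin{equation}\label{step}
\alpha\in W_j(I),\ \ d(\beta,\alpha)\leq\varepsilon\quad\Longrightarrow\quad d(\sigma(s)\beta,\rho(s)\alpha)\leq\varepsilon.
\end{equation}

We first build the curve. Fix $\gamma_0\neq1$. By (\ref{prox}), for $\sigma$ near $\rho$, the element $\sigma(\gamma_0)$ has a simple dominant eigenvalue, and its eigenline $\ell_\sigma$ tends to $\xi(\gamma_0^+)$ as $\sigma\to\rho$. The stabiliser of $\gamma_0^+$ commutes with $\gamma_0$. So the formula $\eta_\sigma(\gamma\gamma_0^+)=\sigma(\gamma)\ell_\sigma$ defines an equivariant map on the dense orbit $\Gamma\gamma_0^+$.

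For pairs $(x,\bar x)$ in the orbit of $(\gamma_0^+,\gamma_0^-)$, consider the property $d(\eta_\sigma(x),\xi(x))\leq\varepsilon$. If $\sigma$ is close enough to $\rho$, it holds for the pairs of diameter at least $\delta$, since these are finite in number by (b). By (\ref{step}) and induction on the diameter, it holds for all pairs. By Lemma \ref{holder}, $\eta_\sigma$ extends to a continuous equivariant curve on $\bd$. We have also shown that $\eta_\sigma\to\xi$ uniformly as $\sigma\to\rho$.

For a tuple $T$ of distinct points, let $\eta_\sigma(T)$ be the wedge product of their images. We prove the following statement by induction on $j\leq n$.
\begin{quote}
{\em For every $\varepsilon\in(0,r]$, if $\sigma$ is close enough to $\rho$, then for all $j$-tuples $T$ of distinct points, $\eta_\sigma(T)$ is nonzero and $d(\eta_\sigma(T),\Phi(T))\leq\varepsilon$.}
\end{quote}
The case $j=1$ has just been done. Let $j\geq2$, and suppose first that $T$ has diameter at least $\delta$. Then $T$ splits into two nonempty parts $T',T''$ at distance at least $\delta/n$ from each other. By Theorem \ref{rigid}(1), all the pairs $(\Phi(T'),\Phi(T''))$ so obtained lie in a compact set on which the wedge product never vanishes. The wedge product is uniformly continuous near this set. So the statement for $T'$ and $T''$, with a smaller $\varepsilon$, implies it for all such $T$.

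The statement passes from $T\subset I$ to $sT$: this is (\ref{step}) if $j<n$, and it is obvious if $j=n$. By induction on the diameter, it holds for every $T$. The case $j=n$ says that $\eta_\sigma$ is hyperconvex.\qed

\subsection{Proof of Theorem \ref{LG}}

An $n$-Fuchsian representation is hyperconvex, thanks to the Veronese curve. By Propositions \ref{closed} and \ref{open}, so is every $n$-Hitchin representation.

Conversely, let $\rho$ be hyperconvex. We first check that it takes values in $PSL(n,\R)$. Let $\gamma\neq1$, and lift $\xi$ to a continuous map $v:\bd\setminus\{\gamma^-\}\to E\setminus\{0\}$. A matrix $g$ representing $\rho(\gamma)$ satisfies $gv(x)=c(x)v(\gamma x)$, with $c$ continuous and nowhere zero. Changing the sign of $g$, we may assume $c>0$. Since $\gamma$ is increasing on this interval, (\ref{sign}) gives $\det g>0$.

If $n=2$, then $\xi$ is a homeomorphism onto $\PP(\R^2)$. Thus $\Gamma$ acts through $\rho$ freely, properly and cocompactly on triples of distinct points of $\PP(\R^2)$. This means that $\rho$ is Fuchsian.

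Let $n\geq3$. The hyperconvex representations and the $n$-Hitchin representations form two open, closed, conjugation invariant subsets of ${\rm Hom}(\Gamma,PSL(n,\R))$. Each therefore defines a union of components of the space in Theorem \ref{hitchin}. Being irreducible, $\rho$ gives a point of that space, and its component consists of hyperconvex representations. By (\ref{prox}), none of these has relatively compact image. So the component contains an $n$-Fuchsian representation, and $\rho$ is $n$-Hitchin.\qed

\section{Cross ratios of rank $n$}\label{cross}

By Theorem \ref{LG}, it suffices to prove Theorem \ref{main} with hyperconvex representations in place of Hitchin ones.

\subsection{From representations to cross ratios}\label{direct}

Let $\rho$ be hyperconvex. Choose a vector spanning each $\xi(x)$ and a linear form defining each $\xi^*(y)$, and let $K(x,y)$ be their pairing. By Theorem \ref{rigid}(1), $K(x,y)=0$ exactly when $x=y$. Set
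$$
b_\rho(x,y,z,t)=\frac{K(x,y)\,K(z,t)}{K(z,y)\,K(x,t)}.
$$
This function is independent of the choices and depends only on the conjugacy class of $\rho$. It is invariant, it visibly obeys the four rules, and it is locally H\"older by Lemma \ref{holder}.

The matrix defining $\chi^p_{b_\rho}$ is obtained from $(K(e_i,u_j))$ by multiplying rows and columns by nonzero numbers. It is singular for $p=n+1$ because $\dim E=n$. It is invertible for $p=n$ because $\xi$ and $\xi^*$ are hyperconvex. So $b_\rho$ has rank $n$.

Let $g$ represent $\rho(\gamma)$. If the form $f$ defines $\xi^*(y)$, then $f\circ g^{-1}$ defines $\xi^*(\gamma y)$. With this choice, (\ref{prox}) applied to $\gamma$ and $\gamma^{-1}$ gives
$$
K(\gamma^+,\gamma y)=\lambda_{max}^{-1}K(\gamma^+,y),\qquad K(\gamma^-,\gamma y)=\lambda_{min}^{-1}K(\gamma^-,y).
$$
Hence $b_\rho(\gamma^-,\gamma y,\gamma^+,y)=\lambda_{max}/\lambda_{min}$, which is the period formula.

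\subsection{From cross ratios to representations}\label{converse}

Let $b$ be a cross ratio of rank $n$. Fix distinct points $z_0,t_0,u_1,\dots,u_n$, and put
\begin{equation}\label{curve}
\xi(x)=[\,b(x,u_1,z_0,t):\dots:b(x,u_n,z_0,t)\,],\qquad t\notin\{x,z_0\}.
\end{equation}
By (\ref{coc1}), changing $t$ multiplies all the coordinates by the same nonzero number. Since $\chi_b^n$ never vanishes, $\xi$ is a continuous hyperconvex curve defined on all of $\bd$.

If $b=b_\rho$, then (\ref{curve}) is the limit curve of $\rho$ followed by a projective transformation, because the $\xi^*(u_i)$ are independent. A hyperconvex curve contains a projective frame, so it is equivariant for at most one representation. Therefore $b_\rho$ determines $\rho$ up to conjugation, and our map is injective.

We now prove surjectivity. On $\Omega=\bd\setminus\{z_0,t_0\}$, let $k(x,y)=b(x,y,z_0,t_0)$. We claim that, for points of $\Omega$ with $x\neq t$ and $y\neq z$,
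\begin{equation}\label{kernel}
b(x,y,z,t)=\frac{k(x,y)\,k(z,t)}{k(z,y)\,k(x,t)}.
\end{equation}
Both sides vanish if $z=t$. Otherwise, (\ref{coc2}) gives $b(x,y,z,t)=b(x,y,z_0,t)/b(z,y,z_0,t)$. By (\ref{coc1}), the numerator is $k(x,y)/k(x,t)$ and the denominator is $k(z,y)/k(z,t)$. This proves the claim.

The minors of size $n$ of the kernel $k$ are nonzero, and those of size $n+1$ vanish. So every column $k(\cdot,y)$ is a unique linear combination of the columns $k(\cdot,u_i)$. In other words,
$$
k(x,y)=\langle v(x),f(y)\rangle,
$$
where $v(x)=(k(x,u_i))_{i}$ spans $\xi(x)$, and $f:\Omega\to E^*$ is continuous by Cramer's rule. The values of $v$, or of $f$, at any $n$ distinct points form a basis.

Fix $\gamma\in\Gamma$ and distinct points $z,t\in\Omega\cap\gamma^{-1}\Omega$. By (\ref{kernel}) and the invariance of $b$, there are nowhere zero functions $a,c$ such that $k(\gamma x,\gamma y)=a(x)c(y)k(x,y)$, for $x$ and $y$ outside a finite set. Two factorisations through $E$ of a kernel of rank $n$ differ by an automorphism of $E$. So there is $g\in GL(E)$ such that, outside a finite set,
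$$
v(\gamma x)=a(x)\,gv(x),\qquad f(\gamma y)=c(y)\,f(y)\circ g^{-1}.
$$
Let $\rho(\gamma)$ be the class of $g$. By continuity, $\xi\circ\gamma=\rho(\gamma)\circ\xi$ on $\bd$, and $\ker f(\gamma y)=\rho(\gamma)\ker f(y)$ whenever $y,\gamma y\in\Omega$. The first relation determines $\rho(\gamma)$, so $\rho$ is a representation. It is hyperconvex, with limit curve $\xi$.

Suppose $\gamma^\pm\in\Omega$. The hyperplane $\ker f(\gamma^+)$ is invariant under $\rho(\gamma)$, and it does not contain $\xi(\gamma^-)$ because $k(\gamma^-,\gamma^+)\neq0$. By (\ref{prox}) for $\gamma^{-1}$, it equals $\xi^*(\gamma^+)$. By (a) and continuity, $\ker f=\xi^*$ on $\Omega$. Now (\ref{kernel}) says that $b=b_\rho$ on quadruples of $\Omega$, hence everywhere by continuity. This completes the proof of Theorem \ref{main}.\qed

\subsection{Strictness}

A cross ratio equals $1$ when $x=z$ or $y=t$, and it vanishes when $x=y$ or $z=t$. Strictness is thus a question about four distinct points.

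\begin{proposition}\label{strict}
Let $b$ have rank $n$, and let $x,y,z,t$ be distinct. If $y$ and $t$ lie in the same component of $\bd\setminus\{x,z\}$, then $b(x,y,z,t)$ is positive and different from $1$. Otherwise it has the sign of $(-1)^{n-1}$. Consequently, $b$ is strict if and only if $n$ is even.
\end{proposition}

\proof Write $b=b_\rho$ and $h(y)=K(x,y)/K(z,y)$, so that $b(x,y,z,t)=h(y)/h(t)$. By Theorem \ref{rigid}(1), this number is the limit of $[xU][zU']/([xU'][zU])$ as the $(n-1)$-tuples $U$ and $U'$ shrink to $y$ and $t$. Its sign is then given by (\ref{sign}).

By Lemma \ref{ineq} with $j=1$, the function $h$ is monotone on each component of $\bd\setminus\{x,z\}$. It is constant on no arc, since $\xi^*$ is hyperconvex. So it is strictly monotone there, which proves the first assertion and strictness for even $n$.

For odd $n$, the function $h$ has the same sign on both components, and on each of them $|h|$ runs from $0$ to $\infty$. Hence $b(x,y,z,t)=1$ for some $y$ and $t$ in different components.\qed

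\begin{thebibliography}{99}
\bibitem{Be} J.-P. Benz\'ecri, {\em Sur les vari\'et\'es localement affines et localement projectives}, Bull. Soc. Math. France 88 (1960), 229--332.
\bibitem{BGLPW} J. Beyrer, O. Guichard, F. Labourie, B. Pozzetti and A. Wienhard, {\em Positivity, cross-ratios, photons, and the Collar Lemma}, arXiv:2409.06294.
\bibitem{CZZ} R. Canary, T. Zhang and A. Zimmer, {\em Cusped Hitchin representations and Anosov representations of geometrically finite Fuchsian groups}, Adv. Math. 404 (2022), arXiv:2103.06588.
\bibitem{FG} V. Fock and A. Goncharov, {\em Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006), 1--211.
\bibitem{Gu} O. Guichard, {\em Composantes de Hitchin et repr\'esentations hyperconvexes de groupes de surface}, J. Differential Geom. 80 (2008), 391--431.
\bibitem{GLW} O. Guichard, F. Labourie and A. Wienhard, {\em Positivity and representations of surface groups}, arXiv:2106.14584.
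\bibitem{H} N. Hitchin, {\em Lie groups and Teichm\"uller space}, Topology 31 (1992), 449--473.
\bibitem{L0} F. Labourie, {\em Anosov flows, surface groups and curves in projective space}, Invent. Math. 165 (2006), 51--114.
\bibitem{L} F. Labourie, {\em Cross ratios, surface groups, $SL(n,\R)$ and $C^{1,h}(S^1)\rtimes Di\!f\!f^h(S^1)$}, arXiv:math/0502441. Our references are to this preprint; a revised version appeared in Publ. Math. IH\'ES 106 (2007), 139--213.
\bibitem{MZ} G. Martone and T. Zhang, {\em Positively ratioed representations}, Comment. Math. Helv. 94 (2019), 273--345.
\bibitem{PSW} B. Pozzetti, A. Sambarino and A. Wienhard, {\em Conformality for a robust class of non-conformal attractors}, J. Reine Angew. Math. 774 (2021), 1--51.
\bibitem{Su} D. Sullivan, {\em Quasiconformal homeomorphisms and dynamics II: structural stability implies hyperbolicity for Kleinian groups}, Acta Math. 155 (1985), 243--260.
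\end{thebibliography}
\end{document}
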